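\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}

\begin{document}
\sloppy

\title[Univalent functions in model spaces]{Univalent functions in model spaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov, Borichev and Fedorovskiy proved that the model space of a
singular inner function contains a bounded univalent function exactly when
the singular measure charges a Carleson set. We give a short self-contained
proof of both implications, which assumes neither the Dyakonov--Khavinson
theorem nor the Korenblum--Roberts theorem.
\end{abstract}

\maketitle

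\section{Introduction}

Every inner function $\varTheta$ in the unit disc $\D$ determines a
\emph{model space}
$$
K_\varTheta=H^2\ominus\varTheta H^2,
$$
and by Beurling's theorem these are all the proper closed subspaces of the
Hardy space $H^2$ which the backward shift maps into themselves. Their bounded
univalent elements are of interest in approximation theory: they are the
conformal maps onto \emph{Nevanlinna domains}, which are the obstacles to
uniform approximation by polyanalytic polynomials (see \cite{cpf,bf}).

If $\varTheta(\lambda)=0$ and $\lambda\ne0$, then the Cauchy kernel
$k_\lambda(z)=(1-\overline\lambda z)^{-1}$ is such an element. The real
question concerns the singular inner functions
$$
S_\mu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big),
\qquad z\in\D,
$$
where $\mu$ is a finite positive singular measure on the unit circle $\T$.
Let $m$ be Lebesgue measure on $\T$ with $m(\T)=1$. A nonempty closed set
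$E\subset\T$ is a \emph{Carleson set} if
$$
\int_\T\log\dist(\zeta,E)\,dm(\zeta)>-\infty .
$$
The purpose of this note is to give a simple proof of the following result of
A.~Baranov, Yu.~Belov, A.~Borichev and K.~Fedorovskiy \cite{bbbf} (see also
\cite{belf}).

\begin{theorem}\label{main}
For a singular inner function $S=S_\mu$, the following two statements are
equivalent.

$(i)$ Some function in $K_S$ is bounded and univalent in $\D$.

$(ii)$ $\mu(E)>0$ for some Carleson set $E\subset\T$.
\end{theorem}

The case of a general inner function follows at once.

\begin{corollary}\label{cor}
The space $K_\varTheta$ contains a bounded univalent function if and only if
$\varTheta$ has a zero in $\D\setminus\{0\}$, or has a multiple zero at the
origin, or the measure of its singular factor satisfies $(ii)$.
\end{corollary}

This is \cite[Corollary~1.2]{bbbf}, slightly amended: a simple zero at the
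origin is not enough, since $K_z$ consists of constants.

The shortest proof of Theorem~\ref{main} known to us is the one in
\cite[Section~4]{bbbf} (see also \cite[Section~4]{vv}). In both directions it
rests on the theorem of K.~Dyakonov and D.~Khavinson \cite{dk} on smooth
functions in model spaces. For $(ii)\Rightarrow(i)$ one takes a smooth
function in $K_S$, continues it outside the disc, and forms a difference
quotient at a point where the continuation is large. The implication
$(i)\Rightarrow(ii)$, first noted in \cite{bf}, comes down to the cyclicity
theorem of B.~Korenblum \cite{kor} and J.~Roberts \cite{rob}. Korenblum's proof
of that theorem uses premeasures and linear programming, and Roberts' proof
uses a multiscale decomposition of $\mu$ and the corona theorem. L.~Bergqvist,
A.~Limani and B.~Malman \cite{blm} recently removed the corona theorem, keeping
the decomposition.

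We use none of these results. For $(ii)\Rightarrow(i)$, the maximum principle
on the set $\{|S|<1/e\}$ and the Hahn--Banach theorem give the univalent
function directly, as a Cauchy kernel minus a function with small derivative.
No smooth element of $K_S$, boundary regularity of outer functions or
continuation across $\T$ is needed. For $(i)\Rightarrow(ii)$, the linear
programming and the decomposition are replaced by one explicit formula,
\eqref{W} below.

Several underlying ideas are due to others. A perturbed Cauchy kernel is also
what the argument in \cite[Section~4]{bbbf} produces. The outer function in
Lemma~\ref{max} is Carleson's \cite{carl}, and the lemma itself is a form of
the non-cyclicity theorem which goes back to H.~S.~Shapiro \cite{sh}.
Estimates in subdomains combined with duality were used by S.~Khrushchev
\cite{khr} to obtain smooth Cauchy integrals. Lemma~\ref{path} is a version of
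Korenblum's approximation theorem (see \cite{kor}, \cite[Chapter~7]{hkz}, and
\cite[Section~2]{mal} for a related extremal problem); we prove it by the
familiar device of solving difference inequalities with shortest paths.
Multiplying $S$ by an outer function to get a slowly growing product is the
scheme of \cite{kor,blm}, and the final duality with the Bergman space is that
of \cite{dk}.

\section{Preliminary observations}

We write $|I|=m(I)$, and for a finite real measure $\sigma$ on $\T$ we put
$$
P\sigma(z)=\int_\T\frac{1-|z|^2}{|\zeta-z|^2}\,d\sigma(\zeta),\qquad z\in\D .
$$
Thus $\log|S_\mu|=-P\mu$. The first lemma is all that we need for
$(ii)\Rightarrow(i)$.

\begin{lemma}\label{max}
Let $\mu\ne0$ be supported by a Carleson set $E$, and let $S=S_\mu$. For every
$\delta>0$ there is a point $\lambda$, $1/2<|\lambda|<1$, such that
$$
|h(\lambda)|\le\delta\sup_{w\in\D}(1-|w|)^2|h(w)|,\qquad h\in SH^\infty .
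$$
\end{lemma}

\begin{proof}
Denote the supremum by $\|h\|_*$. Let $F$ be the outer function with
$|F|=\dist(\cdot,E)^4$ a.e.\ on $\T$. For each $\xi\in E$ the function
$(w-\xi)^4$ is outer and its modulus majorizes $|F|$ on $\T$, hence in $\D$.
So $|F(w)|\le\dist(w,E)^4$ in $\D$. If $|S(w)|\le1/e$, then
$$
1\le P\mu(w)\le\frac{2\mu(\T)(1-|w|)}{\dist(w,E)^2}.
$$
Therefore, with $C=4\mu(\T)^2$,
\begin{equation}\label{F}
|F(w)|\le C(1-|w|)^2\qquad\text{whenever }|S(w)|\le1/e .
\end{equation}

Let $U=\{w\in\D\colon|S(w)|<1/e\}$ and $h\in SH^\infty$. By \eqref{F}, the
function $Fh/S$ is at most $eC\|h\|_*$ in modulus on $\partial U\cap\D$, where
$|S|=1/e$. It tends to zero as $|w|\to1$ within $U$, by \eqref{F} and the
boundedness of $h/S$. The maximum principle gives
$$
|h(\lambda)|\le eC\,\Big|\frac{S(\lambda)}{F(\lambda)}\Big|\,\|h\|_*,
\qquad\lambda\in U .
$$
Finally, $F/S$ is unbounded in $\D$, because the outer function $F$ has no
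nonconstant inner divisor. It is bounded outside $U$ and on $\{|w|\le1/2\}$.
Hence some $\lambda\in U$ with $|\lambda|>1/2$ satisfies
$|F(\lambda)/S(\lambda)|\ge eC/\delta$.
\end{proof}

The other two lemmas serve for $(i)\Rightarrow(ii)$. Set
$$
\kappa(t)=t\log\frac et,\quad 0<t\le1,\qquad\kappa(0)=0 .
$$
This function is increasing and concave on $[0,1]$, and $\kappa(t)\ge t$.

\begin{lemma}\label{path}
Suppose that $\mu$ vanishes on all Carleson sets, and let $0<\varepsilon<1$.
Then there is a bounded function $u\ge0$ on $\T$ such that the measure
$\sigma=u\,dm-\mu$ satisfies
$$
\sigma(\T)\ge0,\qquad
\sigma(I)\le2\varepsilon\kappa(|I|)\quad\text{for every arc }I\subset\T .
$$
\end{lemma}

\begin{proof}
Points are Carleson sets, so $\mu$ has no atoms. Parametrize $\T$ by $[0,1]$
via $x\mapsto e^{2\pi ix}$. For $N\in\mathbb N$, define the \emph{cost} of an
interval $I\subset[0,1]$ by
$$
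c_N(I)=\min\big\{N|I|,\ \mu(I)+\varepsilon\kappa(|I|)\big\},
$$
and consider the cheapest way to travel from $0$ to $x$:
\begin{equation}\label{W}
W_N(x)=\inf\Big\{\sum_{j=1}^nc_N([x_{j-1},x_j])\colon\
n\ge1,\ 0=x_0\le x_1\le\dots\le x_n=x\Big\}.
\end{equation}
A partition of $[0,y]$ can be truncated at $x<y$ without raising its cost, and
a partition of $[0,x]$ can be extended by $[x,y]$. Hence
$$
0\le W_N(y)-W_N(x)\le c_N([x,y]),\qquad 0\le x<y\le1 .
$$
Thus $W_N$ is Lipschitz, and $u=W_N'$ satisfies $0\le u\le N$ a.e.\ and
$\int_Iu\,dm\le\mu(I)+\varepsilon\kappa(|I|)$ for all intervals
$I\subset[0,1]$. An arc of $\T$ splits into at most two such intervals, which
gives the bound for $\sigma(I)$. Since $\sigma(\T)=W_N(1)-\mu(\T)$, it remains
to find $N$ with $W_N(1)\ge\mu(\T)$.

Suppose there is no such $N$. For each $N$ take a partition of $[0,1]$ of total
cost less than $\mu(\T)$. Let $\mathcal J_N$ be the family of its open
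intervals $J$ with $c_N(J)<N|J|$, and let $E_N$ be the complement of their
union in $\T$, a nonempty compact set. The total cost is
$N|E_N|+\mu(\T\setminus E_N)+\varepsilon\sum_{J\in\mathcal J_N}\kappa(|J|)$, so
\begin{equation}\label{EN}
\varepsilon\le N|E_N|+\varepsilon\sum_{J\in\mathcal J_N}\kappa(|J|)
<\mu(E_N)\le\mu(\T).
\end{equation}
The first inequality holds because $\kappa(t)\ge t$ and
$|E_N|+\sum_J|J|=1$.

Along a subsequence, $E_N$ converges in the Hausdorff metric to a compact set
$E$. Every neighbourhood of $E$ contains some $E_N$, so $\mu(E)\ge\varepsilon$.
On the other hand, for $J\in\mathcal J_N$ we have
$$
\int_J\log\frac1{\dist(\zeta,E_N)}\,dm(\zeta)
\le2\int_0^{|J|/2}\log\frac1t\,dt=2\kappa(|J|/2)\le2\kappa(|J|).
$$
Hence, by \eqref{EN}, for $0<\delta<1$,
$$
\int_\T\log\frac1{\dist(\zeta,E_N)+\delta}\,dm(\zeta)
\le\frac{\mu(\T)}N\log\frac1\delta+\frac{2\mu(\T)}\varepsilon .
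$$
Let $N\to\infty$ along the subsequence (the distance functions converge
uniformly), and then let $\delta\to0$ (monotone convergence). We find that $E$
is a Carleson set, which contradicts $\mu(E)\ge\varepsilon$.
\end{proof}

The last lemma is a standard estimate.

\begin{lemma}\label{pois}
If $a>0$ and a finite real measure $\sigma$ satisfies
$\sigma(I)\le a\kappa(|I|)$ for all arcs $I\subset\T$, including $I=\T$, then
$$
P\sigma(z)\le a\log\frac{2e}{1-|z|},\qquad z\in\D .
$$
\end{lemma}

\begin{proof}
The Poisson kernel at $z$ is bounded by $M=2/(1-|z|)$. The set $I_t\subset\T$
where it exceeds $t$ is an arc (possibly empty or all of $\T$), and
$\int_0^M|I_t|\,dt=1$. By Fubini's theorem and Jensen's inequality,
\[
P\sigma(z)=\int_0^M\sigma(I_t)\,dt\le a\int_0^M\kappa(|I_t|)\,dt
\le aM\kappa(1/M)=a\log(eM).\qedhere
\]
\end{proof}

\section{Proof of the main result}

Below, $\langle\cdot,\cdot\rangle$ is the inner product of $H^2$. Steps 1 and 2
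prove $(ii)\Rightarrow(i)$, and Steps 3 and 4 prove $(i)\Rightarrow(ii)$.

\medskip\noindent
\textbf{Step 1.} Assume $(ii)$. Replacing $\mu$ by $\mu|_E$ can only make $K_S$
smaller, so we may suppose that $\mu$ is supported by $E$. Take $\lambda$ from
Lemma~\ref{max} with $\delta=1/10$. The functions $(1-|w|)^2h(w)$,
$h\in SH^\infty$, form a subspace of $C_0(\D)$, on which $h(\lambda)$ is a
linear functional of norm at most $1/10$. By the Hahn--Banach and Riesz
theorems, there is a complex measure $\nu$ on $\D$, of total variation at most
$1/10$, such that
$$
h(\lambda)=\int_\D(1-|w|)^2h(w)\,d\nu(w),\qquad h\in SH^\infty .
$$
Put
\begin{equation}\label{f}
f=k_\lambda-g,\qquad
g(z)=\int_\D\frac{(1-|w|)^2}{1-\overline wz}\,d\overline\nu(w).
\end{equation}
Since $|1-\overline wz|\ge1-|w|$, we have $|g|\le1/10$ and $|g'|\le1/10$ in
$\D$. In particular, $f$ is bounded.

\medskip\noindent
\textbf{Step 2.} For $h\in SH^\infty$, Fubini's theorem and the identity
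$\langle h,k_w\rangle=h(w)$ give
$$
\langle h,f\rangle=h(\lambda)-\int_\D(1-|w|)^2h(w)\,d\nu(w)=0 .
$$
As $SH^\infty$ is dense in $SH^2$, this means that $f\in K_S$. Moreover, for
$z_1,z_2\in\D$,
$$
|f(z_1)-f(z_2)|\ge
\frac{|\lambda|\,|z_1-z_2|}{|1-\overline\lambda z_1|\,|1-\overline\lambda z_2|}
-\frac{|z_1-z_2|}{10}\ge\Big(\frac18-\frac1{10}\Big)|z_1-z_2| .
$$
So $f$ is univalent, and $(i)$ holds.

\medskip\noindent
\textbf{Step 3.} Now assume that $(ii)$ fails. For $0<\varepsilon<1/8$ take $u$
and $\sigma$ from Lemma~\ref{path}, and set
$$
h_\varepsilon(z)=\exp\Big(\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)\Big).
$$
Since $u$ is bounded, $h_\varepsilon\in SH^\infty$. Also
$h_\varepsilon(0)=e^{\sigma(\T)}\ge1$, and
$|h_\varepsilon(z)|\le\big(2e/(1-|z|)\big)^{2\varepsilon}$ by Lemma~\ref{pois}.
Let $A$ be area measure with $A(\D)=1$. By the mean value property and
dominated convergence,
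\begin{equation}\label{berg}
\begin{split}
\int_\D|1-h_\varepsilon|^2\,dA
&=\int_\D|h_\varepsilon|^2\,dA-2h_\varepsilon(0)+1\\
&\le\int_\D\Big(\frac{2e}{1-|z|}\Big)^{4\varepsilon}dA(z)-1\longrightarrow0,
\qquad\varepsilon\to0 .
\end{split}
\end{equation}

\medskip\noindent
\textbf{Step 4.} Suppose that $f(z)=\sum_{n\ge0}a_nz^n\in K_S$ is bounded and
univalent. Then $\sum_nn|a_n|^2=A(f(\D))$ is finite, and hence so is
$B=\sum_n(n+1)|a_n|^2$. Write $1-h_\varepsilon(z)=\sum_{n\ge0}b_nz^n$. For every
$j\ge0$ we have $f\perp z^jh_\varepsilon$, so the Cauchy--Schwarz inequality
yields
$$
|a_j|^2=\big|\langle f,z^j(1-h_\varepsilon)\rangle\big|^2
=\Big|\sum_{n\ge0}a_{n+j}\overline{b_n}\Big|^2
\le B\sum_{n\ge0}\frac{|b_n|^2}{n+1}=B\int_\D|1-h_\varepsilon|^2\,dA .
$$
By \eqref{berg}, all $a_j$ vanish. Thus $f=0$, which is not univalent, and
$(i)$ fails. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
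If $\varTheta(\lambda)=0$ with $\lambda\ne0$, then $k_\lambda\in K_\varTheta$.
If $z^2$ divides $\varTheta$, then $z\in K_\varTheta$. Otherwise, up to a
constant factor, $\varTheta$ equals $S$ or $zS$, where $S=S_\mu$ and possibly
$\mu=0$. The space $K_S$ has codimension one in $K_{zS}$, and
$1\in K_{zS}\setminus K_S$, so $K_{zS}=K_S+\mathbb C$. Adding a constant
affects neither boundedness nor univalence, and Theorem~\ref{main} applies in
both cases.
\end{proof}

\section{Final remarks}

The function \eqref{f} belongs to $C^1(\overline\D)$ and is bi-Lipschitz. To
obtain a function in $C^n(\overline\D)$ for a given $n\ge1$, it suffices to take
$|F|=\dist(\cdot,E)^{2n+2}$ in Lemma~\ref{max} and to use the weight
$(1-|w|)^{n+1}$ there and in Steps 1 and 2. Examples in $C^\infty(\overline\D)$
are derived from \cite{dk} in \cite[Section~4]{vv}.

Lemmas~\ref{path} and~\ref{pois}, together with Step~3, show that $1$ lies in
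the closure of $S_\mu H^\infty$ in the Bergman space whenever $\mu$ vanishes on
Carleson sets. They therefore also give a short proof of the difficult half of
the Korenblum--Roberts theorem for this space.

\end{document}
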